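\documentclass[reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amstext,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Sums of independent copies in Lorentz spaces]{A short proof of the
Sukochev--Zanin theorem on sums of independent random variables in Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lorentz spaces, Khintchine inequality, sub-Gaussian estimates,
Banach--Saks index sets}

\subjclass{46E30, 46B20, 60G50}


\begin{abstract}
{\it Sukochev and Zanin found all Lorentz spaces $\Lambda(\psi)$ on $[0,1]$ in
which sums of $n$ independent copies of any symmetric random variable have norm
$O(n^q)$ for some $q<1$. We give a short, self-contained proof of their theorem
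by summing two elementary tail bounds. The argument loses nothing in the
exponent, so it also identifies the Lorentz spaces in which the estimate holds
with a prescribed $q\in(\frac12,1)$.}
\end{abstract}

\maketitle

\section{Introduction}

By the Khintchine inequality, the sum of $n$ Rademacher functions has norm of
order $n^{1/2}$ in $L_p$, $1\le p<\infty$. Rodin and Semenov \cite{RS} determined
the rearrangement-invariant (r.i.) spaces $E$ to which this inequality extends.
More generally, one may ask when there is $q<1$ such that
\begin{equation}\label{main}
\sup_{n\ge1}\,n^{-q}\Big\|\sum_{k=1}^n\xi_k\Big\|_E<\infty
\end{equation}
for every sequence $\{\xi_k\}_{k\ge1}\subset E$ of independent identically
distributed symmetric random variables. The main result of Sukochev and Zanin
\cite[Theorem 11 and Corollary 13]{SZ} says that a Lorentz space
$E=\Lambda(\psi)$ has this property if and only if, for some integers $k,l\ge2$,
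\begin{equation}\label{limits}
\limsup_{u\to0}\frac{\psi(ku)}{\psi(u)}<k
\qquad\text{and}\qquad
\limsup_{u\to0}\frac{\psi(u^l)}{\psi(u)}<1.
\end{equation}
We give a simpler proof in Theorem \ref{characterization} and Corollary
\ref{alternative} below.

The difficult half is the sufficiency of \eqref{limits}. In \cite{SZ}, a
submultiplicativity argument reduces it to improving on the triangle inequality
for one value of $n$, uniformly over the variables whose modulus is the indicator
of a set of measure $u$. For $u\to0$, this is done by finding the asymptotics of
the distribution of the sum and estimating the resulting binomial expression. For
$u$ away from $0$, it is done by studying the cases of equality in Jensen's
inequality and in the triangle inequality of $L_1$. No explicit value of $q$ is
obtained.

From \cite{SZ} we retain the reduction to indicators and the idea of the easy
half, necessity. All the other steps just listed are dispensed with. We write
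\eqref{limits} as two power estimates, one for $\psi(tu)$ and one for $\psi(u^t)$.
These match the two bounds
$$
\PP\big(|\xi_1+\dots+\xi_n|\ge2\sqrt{nt}\,\big)\le\min\{u/t,\;2(u/2)^t\},
$$
which hold for all $n$, $u$ and $t$, and a single summation gives \eqref{main}.

The first bound is Chebyshev's inequality. The second is a crude form of a known
sub-Gaussian estimate, due for Bernoulli variables to Kearns and Saul \cite{KS}
(see also \cite{BK,BM}, and \cite{AMA} for the best constant for three-valued
variables). We prove the form we need in a few lines. The two bounds reflect the
validity of \eqref{main} with $q=\frac12$ in $L_2$ and in $\exp(L_2)$; for the
latter see \cite[Theorem 16]{SZ}. The same pair of spaces appears in the work of
Jiao, Sukochev and Zanin \cite{JSZ}, who showed that sequences $\{\xi_k\}$ as
above span $l_2$ in every interpolation space for the couple $(L_2,\exp(L_2))$.
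None of these results is used in our proof.

As a by-product, Theorem \ref{sharp} gives a criterion for \eqref{main} in
$\Lambda(\psi)$ for each fixed $q\in(\frac12,1)$. We end by applying it to
Banach--Saks index sets.

\section{Definitions and preliminaries}

\subsection{Lorentz spaces}
Let $\Psi$ consist of the non-zero, non-decreasing, continuous concave functions
$\psi$ on $[0,1]$ with $\psi(0)=0$. We always set $\psi(v)=\psi(1)$ for $v>1$.
The extended function is concave, so
\begin{equation}\label{concave}
\psi(\theta v)\ge\theta\psi(v),\qquad 0\le\theta\le1,\ v\ge0.
\end{equation}
For a random variable $f$ on any probability space, put
\begin{equation}\label{norm}
\|f\|=\int_0^1f^*(t)\,d\psi(t)=\int_0^\infty\psi\big(\PP(|f|>s)\big)\,ds,
\end{equation}
where $f^*$ is the non-increasing rearrangement of $|f|$. The Lorentz space
$\Lambda(\psi)$ is the Banach space of all measurable $f$ on $[0,1]$ with
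$\|f\|<\infty$ (see \cite[Section II.5]{KPS}). Dominated convergence in
\eqref{norm} shows that simple functions are dense in it.

\subsection{Operators $A_n$}
Following \cite{SZ}, for $f\in\Lambda(\psi)$ we write
$$
A_nf=r_1f(\omega_1)+\dots+r_nf(\omega_n),
$$
where the $\omega_k$ are uniformly distributed on $[0,1]$, the $r_k$ are symmetric
random signs, and all these variables are independent. The operator $A_n$ is
linear. Its norm with respect to \eqref{norm} satisfies $\|A_1\|=1$ and
$\|A_n\|\le n$.

The sums in \eqref{main} are distributed as $A_n\xi_1$. Conversely, for each $f$
the sequence $\{r_kf(\omega_k)\}$ can be realized on $[0,1]$. Hence, by the
uniform boundedness principle, \eqref{main} holds in $\Lambda(\psi)$ if and only
if $\sup_nn^{-q}\|A_n\|<\infty$.

For $0<u\le1$ let $S_{n,u}=A_n\chi_{[0,u]}$. This is a sum of $n$ independent
variables, each equal to $1$, $-1$, $0$ with probabilities $u/2$, $u/2$, $1-u$.
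The following standard reduction is also the starting point of \cite{SZ}.

\begin{lem}\label{indicators}
For every $\psi\in\Psi$ and $n\ge1$,
\begin{equation}\label{formula}
\|A_n\|=\sup_{0<u\le1}\frac1{\psi(u)}\sum_{s=1}^n\psi\big(\PP(|S_{n,u}|\ge s)\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{norm}, the right-hand side is
$M=\sup_u\|S_{n,u}\|/\|\chi_{[0,u]}\|\le\|A_n\|$. If $f$ is simple, write
$|f|=\sum_jc_j\chi_{B_j}$ with $c_j>0$ and nested sets $B_j$. Since $A_nf$ and
$A_n|f|$ have the same distribution,
$$
\|A_nf\|\le\sum_jc_j\|A_n\chi_{B_j}\|\le M\sum_jc_j\psi(\PP(B_j))=M\|f\|.
$$
By density, $\|A_n\|\le M$.
\end{proof}

\section{Norms of the operators $A_n$ in Lorentz spaces}

We begin with the tail bounds.

\begin{lem}\label{tails}
Let $n\ge1$, $0<u\le1$, $s>0$ and $t=s^2/(4n)$. Then
$$
\PP(|S_{n,u}|\ge s)\le\min\{u/t,\;2(u/2)^t\}.
$$
\end{lem}

\begin{proof}
The first bound follows from Chebyshev's inequality, as $\EE S_{n,u}^2=nu$. Put
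$L=\log(2/u)$. For $j\ge1$ we have $u=2e^{-L}\le2\,j!/L^j$ and
$(2j)!\ge2(j!)^2$, so
$$
\EE e^{\lambda S_{n,u}}
=\Big(1+\sum_{j\ge1}\frac{u\lambda^{2j}}{(2j)!}\Big)^n
\le\Big(1+\sum_{j\ge1}\frac{\lambda^{2j}}{j!\,L^j}\Big)^n=e^{n\lambda^2/L}.
$$
Symmetry and Markov's inequality with $\lambda=sL/(2n)$ give
$\PP(|S_{n,u}|\ge s)\le2e^{n\lambda^2/L-\lambda s}=2e^{-tL}$, which is the second
bound.
\end{proof}

The corresponding conditions on $\psi$, with constants $K$ and $q$, are
\begin{align}
\psi(tu)&\le Kt^{q}\,\psi(u), && t\ge1,\quad 0<u\le1,\label{first}\\
\psi(u^t)&\le Kt^{q-1}\psi(u), && t\ge1,\quad 0<u\le\tfrac12.\label{second}
\end{align}
It is enough to check \eqref{first} for $t\le1/u$, since its left-hand side is
constant for $t\ge1/u$.

\begin{prop}\label{upper}
If $\psi\in\Psi$ satisfies \eqref{first} and \eqref{second} with $\frac12<q<1$,
then
$$
\|A_n\|\le\frac{12K}{2q-1}\,n^q,\qquad n\ge1.
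$$
\end{prop}

\begin{proof}
Let $t=s^2/(4n)$. By Lemma \ref{tails} and \eqref{concave}, the $s$-th term of the
sum in \eqref{formula} is at most
$$
\psi(u/t)\le Kt^{-q}\psi(u)\quad\text{if }t\le1,\qquad
2\psi\big((u/2)^t\big)\le2Kt^{q-1}\psi(u)\quad\text{if }t>1.
$$
Therefore
$$
\|A_n\|\le K(4n)^q\sum_{s=1}^ns^{-2q}+2K(4n)^{1-q}\sum_{s=1}^ns^{2q-2}.
$$
Comparison with integrals bounds the first sum by $2/(2q-1)$ and the second by
$n^{2q-1}/(2q-1)$. Finally, $4^q\le4$ and $4^{1-q}\le2$.
\end{proof}

The passage from \eqref{limits} to power estimates is a routine iteration,
familiar from the theory of dilation indices (see \cite[Section II.1]{KPS} and
\cite[Chapter 2]{BGT}; compare also the proof of \cite[Proposition 7]{SZ}).

\begin{lem}\label{powers}
If $\psi\in\Psi$ satisfies \eqref{limits} for some $k,l\ge2$, then it satisfies
\eqref{first} and \eqref{second} for some $K$ and some $q\in(\frac12,1)$.
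\end{lem}

\begin{proof}
Let $F>0$ be non-increasing on $[1,\infty)$, with
$\limsup_{x\to\infty}F(ax)/F(x)<1$ for some $a>1$. Choose $T\ge1$ and
$0<\varepsilon<\frac12$ so that $F(ax)\le a^{-\varepsilon}F(x)$ for $x\ge T$. If
$x\ge1$ and $a^jT\le t<a^{j+1}T$ with an integer $j\ge0$, then
$F(tx)\le F(a^jTx)\le a^{-j\varepsilon}F(x)$. Hence
$$
F(tx)\le(aT)^\varepsilon\,t^{-\varepsilon}F(x),\qquad t,x\ge1,
$$
the case $t<T$ being clear from monotonicity.

By \eqref{limits} and \eqref{concave}, this applies to $F(x)=1/(x\psi(1/x))$ with
$a=k$, and to $F(x)=\psi(2^{-x})$ with $a=l$. We may use the same $\varepsilon$
for both. Taking $x=1/(tu)$ in the first case and $x=\log_2(1/u)$ in the second,
we get \eqref{first} and \eqref{second} with $q=1-\varepsilon$.
\end{proof}

We can now prove the theorem of Sukochev and Zanin.

\begin{thm}\label{characterization}
For $\psi\in\Psi$, the following are equivalent.
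\begin{enumerate}
\item[(i)] There are $q\in[\frac12,1)$ and $C>0$ such that $\|A_n\|\le Cn^q$ for
all $n\ge1$.
\item[(ii)] $\|A_n\|<n$ for all sufficiently large $n$.
\item[(iii)] $\|A_n\|<n$ for some $n$.
\item[(iv)] The inequalities \eqref{limits} hold for some integers $k,l\ge2$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i)$\Rightarrow$(ii)$\Rightarrow$(iii).

\emph{Necessity}, (iii)$\Rightarrow$(iv). With probability $nu(1-u)^{n-1}$ exactly
one summand of $S_{n,u}$ is non-zero. By \eqref{concave}, the first term of the sum
in \eqref{formula} is therefore at least $(1-u)^{n-1}\psi(nu)$. With probability
$(u/2)^n$ all summands equal $1$, so for $u\le\frac12$ each of the $n$ terms is at
least $\psi(u^{2n})$. Thus
\begin{equation}\label{lower}
(1-u)^{n-1}\frac{\psi(nu)}{\psi(u)}\le\|A_n\|\quad(0<u\le1),\qquad
\frac{\psi(u^{2n})}{\psi(u)}\le\frac{\|A_n\|}{n}\quad(0<u\le\tfrac12).
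\end{equation}
If $\|A_n\|<n$, then $n\ge2$, and letting $u\to0$ gives \eqref{limits} with $k=n$
and $l=2n$.

\emph{Sufficiency}, (iv)$\Rightarrow$(i). Apply Lemma \ref{powers} and then
Proposition \ref{upper}.
\end{proof}

We always have $\psi(ku)\le k\psi(u)$ and $\psi(u^l)\le\psi(u)$, with equality for
$k=l=1$. So the equivalence of (i) and (iv) can be restated in the form of
\cite[Corollary 13]{SZ}.

\begin{cor}\label{alternative}
Each $\psi\in\Psi$ satisfies exactly one of the following.
\begin{enumerate}
\item There are $q\in[\frac12,1)$ and $C>0$ such that $\|A_n\|\le Cn^q$ for all
$n\ge1$.
\item Either $\limsup_{u\to0}\psi(ku)/\psi(u)=k$ for all $k\in\mathbb N$, or
$\limsup_{u\to0}\psi(u^l)/\psi(u)=1$ for all $l\in\mathbb N$.
\end{enumerate}
\end{cor}

\section{Applications to exact exponents and Banach--Saks index sets}

The inequalities \eqref{lower} also yield the converse of Proposition \ref{upper}.

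\begin{thm}\label{sharp}
Let $\psi\in\Psi$ and $\frac12<q<1$. Then $\sup_nn^{-q}\|A_n\|<\infty$ if and only
if \eqref{first} and \eqref{second} hold with this $q$ and some $K$.
\end{thm}

\begin{proof}
Sufficiency is Proposition \ref{upper}. Suppose that $\|A_n\|\le Cn^q$ for all $n$;
in particular $C\ge1$. For $1\le t\le1/u$ take $n=\lfloor t\rfloor$. Then $t\le2n$,
and $(1-u)^{n-1}\ge1/e$ because $u\le1/n$. By \eqref{concave} and \eqref{lower},
$$
\psi(tu)\le2\psi(nu)\le2eCt^q\psi(u).
$$
For $t\ge2$ and $u\le\frac12$ take $n=\lfloor t/2\rfloor\ge t/4$. By \eqref{lower},
$$
\psi(u^t)\le\psi(u^{2n})\le Cn^{q-1}\psi(u)\le2Ct^{q-1}\psi(u).
$$
The resulting bound is trivial for $1\le t<2$. So $K=2eC$ will do.
\end{proof}

Let $\Gamma_{\rm i}(E)$ be the set of those $p\ge1$ for which every weakly null
sequence of independent random variables in $E$ has a subsequence, all of whose
further subsequences $\{y_k\}$ satisfy $\|y_1+\dots+y_n\|_E=O(n^{1/p})$. This set
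is a subinterval of $[1,2]$ containing $1$ (see \cite{ASS}). According to
\cite[Remark 2 and Corollary 20]{SZ}, for $\psi\in\Psi$ and $1\le p\le2$,
\begin{equation}\label{index}
p\in\Gamma_{\rm i}(\Lambda(\psi))\quad\Longleftrightarrow\quad
\sup_{n\ge1}n^{-1/p}\|A_n\|<\infty.
\end{equation}
We quote this fact only in order to translate Theorem \ref{sharp} into the
language of index sets. The outcome refines \cite[Corollary 22]{SZ}, which decides
when $\Gamma_{\rm i}(\Lambda(\psi))\ne\{1\}$.

\begin{cor}\label{BS}
Let $\psi\in\Psi$ and $1<p<2$. Then $p\in\Gamma_{\rm i}(\Lambda(\psi))$ if and only
if \eqref{first} and \eqref{second} hold with $q=1/p$ and some $K$.
\end{cor}

\section{Concluding Remarks and an Example}

The following family shows that condition \eqref{second} alone can determine the
exponent, and that Theorem \ref{sharp} does not extend to $q=\frac12$. For
$\gamma=\frac12$ it gives, up to an equivalent norm, the space of
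\cite[Example 24]{SZ}, whose index set was shown there to be non-trivial.

\begin{ex}
Let $\psi(u)=\log^{-\gamma}(e^2/u)$ for $0<u\le1$. Then
$\Gamma_{\rm i}(\Lambda(\psi))=[1,\frac1{1-\gamma}]$ if $0<\gamma<\frac12$, and
$\Gamma_{\rm i}(\Lambda(\psi))=[1,2)$ if $\gamma=\frac12$.
\end{ex}

\begin{proof}
The sign of $\psi''(u)$ is that of $\gamma+1-\log(e^2/u)<0$, so $\psi\in\Psi$.
Since $u\psi'(u)/\psi(u)=\gamma/\log(e^2/u)\le\frac14$, condition \eqref{first}
holds for all $q\ge\frac14$. For $t\ge1$ and $x=\log(1/u)\ge\log2$,
$$
t^{-\gamma}\le\frac{\psi(u^t)}{\psi(u)}=\Big(\frac{2+x}{2+tx}\Big)^\gamma
\le4^\gamma t^{-\gamma}.
$$
Thus \eqref{second} holds exactly when $q\ge1-\gamma$. In view of Corollary
\ref{BS}, it remains to exclude $p=2$ when $\gamma=\frac12$. Let $G$ be a standard
Gaussian variable. By \eqref{norm}, the central limit theorem and Fatou's lemma,
$$
\liminf_{n\to\infty}n^{-1/2}\|S_{n,1}\|\ge
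\int_0^\infty\psi\big(\PP(|G|>s)\big)\,ds=\infty,
$$
because the integrand is asymptotic to $\sqrt2/s$ as $s\to\infty$. Now apply
\eqref{index}.
\end{proof}

\end{document}
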